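\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\hat{\mathbb C}}
\newcommand{\T}{\mathcal T}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\HD}{\mathrm{HDim}}
\newcommand{\MD}{\mathrm{MDim}}
\newcommand{\HH}{\mathrm{HypDim}}
\newcommand{\dconf}{\delta_{conf}}
\newcommand{\dpoin}{\delta_{Poin}}
\newcommand{\dwhit}{\delta_{Whit}}
\newcommand{\scl}{\mathrm{sc}}

\title{Poincar\'e Exponent and Conformal Dimension\\ without Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be any rational map with an attracting or parabolic cycle. We prove
that the Poincar\'e series of the basin converges for every exponent above
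the conformal dimension $\dconf$, once each term is divided by a power of the
number of dyadic scales at which the corresponding orbit passes the critical
set. Nothing is assumed about the critical orbits.

The radius of a ball that some iterate maps into the $\rho$-neighborhood of a
critical point of the Julia set $J$ always tends to zero with $\rho$. If it does so
faster than every power of $1/|\log\rho|$, the weights can be dropped, and all
attracting and parabolic Fatou components have Poincar\'e exponent $\dconf$.
If moreover $J$ has zero area and all periodic Fatou components are
attracting, then the hyperbolic, Hausdorff and Minkowski dimensions of $J$
coincide.
\end{abstract}

\section{Introduction}

\subsection{Overview}

For a non-elementary Kleinian group, the critical exponent of the Poincar\'e
series is the dimension of the conical limit set. If the group is finitely
generated and the limit set has zero area, it is also the dimension of the
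whole limit set. These are theorems of Bishop and Jones \cite{BJ}.

For a rational map there are two natural exponents. The Poincar\'e exponent
$\dpoin$ is read from the Fatou set, and it controls the Minkowski dimension
of a Julia set of zero area \cite{B,GS}. The conformal dimension $\dconf$ is
read from the Julia set, and it equals the hyperbolic dimension \cite{DU,P1}.
One always has $\dconf\le\dpoin$, so the counterpart of the Bishop--Jones
theorem comes down to the opposite inequality.

Graczyk and Smirnov \cite{GS} proved this inequality under a summability
condition on the derivatives along critical orbits. They asked whether
different Fatou components have the same exponent in general, and how
$\dconf$ is related to $\HD(J)$. The equality of dimensions was extended to
backward contracting maps by Li and Shen \cite{LS} and by Rivera-Letelier and
Shen \cite{RS}. Avila and Lyubich \cite{AL1} proved it for Feigenbaum maps of
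zero area and indicated a wider class to which their argument applies. In
\cite{AL2} they suggested that it might hold for every Julia set of zero area.
These proofs use expansion or other information on the critical orbits to pull
back discs centered on $J$ with controlled degree. For an arbitrary map, the
closest result we know is that of Przytycki \cite{P2}, see also \cite{PRS}:
above $\dconf$, the Poincar\'e series converges after its $n$-th level is
multiplied by $e^{-\epsilon n}$.

We give a method which does not need the long inverse branches to be defined
on any disc meeting $J$. It applies to every rational map with an attracting
or parabolic cycle. Critical orbits may be dense in $J$, and there may be
Cremer points or infinitely many renormalizations. The factor
$e^{-\epsilon n}$ is replaced by one that does not depend on time. Arbitrarily
long passages near an almost parabolic cycle, for instance, cost nothing as
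long as they stay at comparable distances from the critical set.

\subsection{Main concepts and statements of results}

Throughout, $F$ is a rational map of degree at least two, $J$ is its Julia
set, and $\Crit$ is the set of all its critical points.

\paragraph{Poincar\'e series.}
We call a point \emph{admissible} if it lies outside the closure of
$\bigcup_{n\ge0}F^n(\Crit)$. Let $\mathcal F$ be a component of an attracting
or parabolic basin and let $z\in\mathcal F$ be admissible. The Poincar\'e
exponent $\dpoin(\mathcal F)$ is the infimum of those $t$ for which
\[
\sum_{n\ge0}\ \sum_{y\in F^{-n}(z)}|(F^n)'(y)|^{-t}<\infty .
\]
By the Koebe theorem it does not depend on $z$. The conformal dimension
$\dconf$ is the least exponent of a conformal measure on $J$.

\paragraph{Critical scales.}
Put $\Delta(x):=\mathrm{dist}(x,\Crit)$ and
$\scl(x):=\lfloor\log_2\Delta(x)\rfloor$. For $y\in F^{-n}(z)$ let
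\[
\ell(y):=\#\{\scl(F^jy):\ 0\le j\le n\}
\]
be the number of dyadic scales at which the orbit passes the critical set.
It is at most $n+1$, and at most $2+\log_2(1/\rho)$ if the orbit stays at
distance at least $\rho$ from $\Crit$.

\begin{theo}\label{theo:main}
Let $F$ be any rational map of degree at least two, and let $z$ be an
admissible point of a periodic attracting or parabolic Fatou component. For
every $t>\dconf$ there is $A$ such that
\[
\sum_{n\ge0}\ \sum_{y\in F^{-n}(z)}\frac{|(F^n)'(y)|^{-t}}{\ell(y)^{A}}<\infty .
\]
For $t<\dconf$ the series diverges for every $A$.
\end{theo}

\paragraph{Logarithmic stability.}
For $c\in\Crit\cap J$, let $r_c(\rho)$ be the supremum of the radii of the balls
which some iterate of $F$ maps into $B(c,\rho)$. For every rational map,
$r_c(\rho)\to0$ as $\rho\to0$, see Proposition~\ref{prop:stable}. We ask for a
very slow rate in this convergence.

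\begin{defi}
The map $F$ is \emph{logarithmically stable} if, for every $c\in\Crit\cap J$ and
every $A>0$,
\[
r_c(\rho)\,|\log\rho|^{A}\longrightarrow0\qquad\text{as }\rho\to0 .
\]
\end{defi}

The condition restricts only the inner radii of pull-backs. It says nothing
about their diameters or degrees, and it does not require them to shrink with
time. It holds if $r_c(\rho)\lesssim\rho^{a}$ for some $a>0$. It also holds if
pull-backs shrink faster than any power of the time, and hence for the
summable maps of \cite{GS}, even with summability exponent $1$.

\begin{theo}\label{theo:exponent}
If $F$ is logarithmically stable, then $\dpoin(\mathcal F)=\dconf$ for every
component $\mathcal F$ of every attracting or parabolic basin.
\end{theo}

\paragraph{Fractal dimensions.}
We write $\HH$, $\HD$ and $\MD$ for the hyperbolic, Hausdorff and Minkowski
dimensions, and $\dwhit$ for the Whitney exponent, as in \cite{GS}.

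\begin{theo}\label{theo:dims}
Suppose that $F$ is logarithmically stable and that every periodic Fatou
component is attracting. Then either $J$ has positive area, or
\[
\dconf=\HH(J)=\HD(J)=\MD(J)=\dwhit(J)=\dpoin(\mathcal F)
\]
for every Fatou component $\mathcal F$. In both cases the Minkowski dimension
of $J$ exists and equals its Hausdorff dimension.
\end{theo}

\paragraph{What is not proved.}
Theorem~\ref{theo:main} is unconditional, but Theorems~\ref{theo:exponent}
and~\ref{theo:dims} are not. We have not been able to prove that every
rational map is logarithmically stable, so the equality $\dpoin=\dconf$ is not
established here in full generality. What we show is that there is only one
possible obstruction. If the equality fails, then for some $\epsilon>0$ there are
balls of arbitrarily small radius $r$ which are mapped into the
$\exp(-r^{-\epsilon})$-neighborhood of a critical point in $J$. Excluding such
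balls would be a quantitative form of the no wandering domains theorem.

\paragraph{Method.}
The preimages of a small disc in the basin are disjoint. To two of them, with
sizes $s,s'$ and distance $d$, we attach the M\"obius invariant $ss'/d^2$. One
pull-back changes it only to second order, and second order terms are summed
by area. A backward orbit can therefore carry other backward orbits with it,
even across the Julia set and even if the singularities of its inverse branch
are dense there. This is a planar version of the cross-ratio estimates of
interval dynamics \cite{MS}.

As in \cite{BJ}, we then concatenate many orbits of comparable derivative. We
separate them by random stretches in a hyperbolic set of almost maximal
dimension. These stretches supply the disjoint discs needed for the area
estimate at almost no cost in dimension. Too many orbits would make the
pressure positive at $\dconf$, which is impossible.

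\paragraph{Notation and conventions.}
The distance $d$ is chordal, normalized so that $d\le1$, and derivatives are
spherical. For a disc $D$, the concentric disc with $a$ times the radius is
$aD$. We abbreviate $\delta:=\dconf$. A \emph{backward orbit} is a sequence
$u_0,\dots,u_n$ with $F(u_j)=u_{j-1}$. The letters $c$ and $C$ in estimates
denote positive constants that may change from line to line.

We use the following known result.

\begin{fact}[\cite{DU,P1,P2,PRS}, summarized in {\cite[\S2]{PR}}]\label{fact:pressure}
One has $0<\delta=\HH(J)\le2$. For $z$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{eq:pressure}
\limsup_{n\to\infty}\frac1n\log\sum_{y\in F^{-n}(z)}|(F^n)'(y)|^{-\delta}=0 .
\end{equation}
\end{fact}

By the Koebe theorem, (\ref{eq:pressure}) holds at every admissible point of
an attracting or parabolic basin.

\section{The tree of preimages}\label{sec:tree}

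In Sections~\ref{sec:tree}--\ref{sec:poincare} we fix an attracting or parabolic
Fatou component $U$ of period $p$ and an admissible point $z_0\in U$. This
point is not periodic. Put $\T:=\bigcup_{n\ge0}F^{-n}(z_0)$. Every $y\in\T$ has a
unique \emph{order} $n(y)$ with $F^{n(y)}y=z_0$, and a \emph{size}
\[
s(y):=|(F^{n(y)})'(y)|^{-1}.
\]
Thus $s(z_0)=1$, and $s(Fy)=|F'(y)|\,s(y)$ when $n(y)\geq1$. The set $\T$
accumulates only on $J$, and it meets every disc centered on $J$.

A compact set of admissible points of $U$ misses some non-empty forward
invariant open set, namely a small neighborhood of the cycle or a union of
small petals. All its preimages miss this open set too. The Koebe theorem
therefore applies to them in the spherical metric with uniform constants.

\subsection{Packing}

\begin{lem}\label{lem:pack}
There is $c_0\in(0,1)$ such that the balls $B(y,c_0s(y))$, $y\in\T$, are
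pairwise disjoint and contain no critical points. For $0\le j\le n(y)$, the
map $F^j$ sends $B(y,c_0s(y))$ into $B(F^jy,Cs(F^jy))$. Moreover
$\sum_{y\in\T}s(y)^2<\infty$, and for every integer $i$, every $y\in\T$ and
every $0<R<1/2$,
\begin{equation}\label{eq:pack}
\sum_{x\in\T,\ \scl(x)=i}\Big(\frac{s(x)}{\Delta(x)}\Big)^2\le C,
\qquad
\sum_{x\in\T,\ x\ne y}\Big(\frac{s(x)}{\max(d(x,y),R)}\Big)^2\le C\log\frac1R .
\end{equation}
\end{lem}

\begin{proof}
Take a disc $B$ about $z_0$ such that $2B$ consists of admissible points of $U$
and is disjoint from all its forward images. Its pull-backs are univalent,
pairwise disjoint and free of critical points. The pull-back of $B$ at $y$ lies
between the balls about $y$ of radii $c_0s(y)$ and $Cs(y)$. This gives the first
two statements, and $\sum s(y)^2<\infty$ follows by comparing areas.

If $\scl(x)=i$, then $c_0s(x)\le\Delta(x)<2^{i+1}$. So the ball of $x$ lies within
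$2^{i+2}$ of $\Crit$, a region of area at most $C4^{i}$. This gives the first sum.
For the second, $c_0s(x)\le d(x,y)$. Hence each term is at most $C$ times the
integral of $\max(d(\cdot,y),R)^{-2}$ over the ball of $x$.
\end{proof}

\subsection{A two-point invariant}

For distinct $a,b\in\T$ define
\[
\kappa(a,b):=\frac{s(a)\,s(b)}{d(a,b)^2}.
\]
Lemma~\ref{lem:pack} gives $d(a,b)\ge c_0\max(s(a),s(b))$, and therefore
\begin{equation}\label{eq:kappa}
d(a,b)\le\frac{s(a)}{c_0\,\kappa(a,b)},\qquad
s(b)\ge c_0^2\,\kappa(a,b)\,s(a).
\end{equation}
If $G$ is $F$ or an inverse branch of an iterate, and $a,b,Ga,Gb\in\T$, then
$\kappa(Ga,Gb)/\kappa(a,b)$ equals
\[
Q_G(a,b):=\frac{|G'(a)|\,|G'(b)|\,d(a,b)^2}{d(Ga,Gb)^2}.
\]
This quantity has the same value when computed in the Euclidean metric. It is
unchanged by M\"obius changes of coordinates in the source and in the target.

\begin{lem}\label{lem:second}
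\begin{enumerate}
\item If $G$ is univalent on a small disc $B(a,r)$ and $d(a,b)\le r/2$, then
$|\log Q_G(a,b)|\le C\,d(a,b)^2/r^2$.
\item If $K$ is a compact subset of a domain $\mathcal O$, then
$|\log Q_G(a,b)|\le C(\mathcal O,K)\,d(a,b)^2$ for all $a,b\in K$ and all $G$
univalent on $\mathcal O$.
\end{enumerate}
\end{lem}

\begin{proof}
After M\"obius changes we may take $a=0$ and $G(z)=z+a_2z^2+\dots$ univalent in
the unit disc. The function $\log\big(z^2G'(z)/G(z)^2\big)$ is holomorphic and
vanishes to second order at $0$. By the Koebe theorem it is uniformly bounded on
smaller discs. This proves the first claim, and the second for close pairs.
For the remaining pairs, use that univalent maps on $\mathcal O$ form a compact
family modulo M\"obius maps.
\end{proof}

The local form of $F$ at its critical points gives the following. There is
$c_1>0$ such that $F$ is univalent on $B(a,c_1\Delta(a))$ for every $a\notin\Crit$.
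Further, every $b'$ with $d(Fa,b')\le c\,|F'(a)|\Delta(a)$ has a preimage within
$C\,d(Fa,b')/|F'(a)|$ of $a$. By Lemma~\ref{lem:second},
\begin{equation}\label{eq:step}
|\log Q_F(a,b)|\le C\Big(\frac{d(a,b)}{\Delta(a)}\Big)^2
\qquad\text{if }d(a,b)\le c_1\Delta(a)/2 .
\end{equation}

\section{Shadowing of backward orbits}

Let $a_0,\dots,a_n$ be a backward orbit in $\T$ and let $b_0\in\T$. The
\emph{shadow} starting at $b_0$ is the backward orbit in which $b_j$ is the
preimage of $b_{j-1}$ nearest to $a_j$. Ties are broken by a fixed rule. We do
not claim that the two orbits belong to one analytic branch of $F^{-n}$.

\subsection{One link}

\begin{lem}\label{lem:link}
There is $c_*>0$ with the following property. Suppose that $a_0\ne b_0$,
$\kappa(a_0,b_0)\ge\kappa>0$, and
\[
\mu:=\sum_{j=1}^n\Big(\frac{s(a_j)}{\Delta(a_j)}\Big)^2\le c_*\kappa^2 .
\]
Then for $1\le j\le n$ the shadow satisfies
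\[
d(a_j,b_j)\le\frac{C\,s(a_j)}{\kappa},\qquad
\Big|\log\frac{\kappa(a_j,b_j)}{\kappa(a_0,b_0)}\Big|\le\frac{C\mu}{\kappa^2}.
\]
\end{lem}

\begin{proof}
Assume inductively that $\kappa(a_{j-1},b_{j-1})\ge\kappa/2$. By (\ref{eq:kappa}),
\[
d(a_{j-1},b_{j-1})\le\frac{2|F'(a_j)|\,s(a_j)}{c_0\kappa}
\le\frac{2\sqrt{c_*}}{c_0}\,|F'(a_j)|\,\Delta(a_j).
\]
For small $c_*$, the point $b_{j-1}$ therefore has a preimage within
$Cs(a_j)/\kappa$ of $a_j$, and $b_j$ is at least as close. By (\ref{eq:step}),
this step changes $\log\kappa$ by at most $C\kappa^{-2}(s(a_j)/\Delta(a_j))^2$.
The total change is at most $C\mu/\kappa^2\le Cc_*\le\log2$, which closes the
induction.
\end{proof}

\subsection{Chains}

Fix $y\in\T$, a number $0<R<1/2$ and a finite set $S$ of integers. The
\emph{load} of a backward orbit $u_0,\dots,u_n$ in $\T$ is
\begin{equation}\label{eq:load}
\sum_{1\le j\le n,\ \scl(u_j)\in S}\Big(\frac{s(u_j)}{\Delta(u_j)}\Big)^2
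\ +\ \Big(\frac{s(u_n)}{\max(d(u_n,y),R)}\Big)^2 .
\end{equation}

Let $u^0,\dots,u^V$ be points of $\T$, and let a backward orbit
$(u^0_j)_{j\le n}$ of $u^0$ be given. Define $(u^{\nu+1}_j)$ as the shadow of
$(u^\nu_j)$ starting at $u^{\nu+1}$. Let $\mu_\nu$ be the load of $(u^\nu_j)$.

\begin{lem}\label{lem:chain}
There is $\epsilon_*>0$ with the following property. Suppose that:
\begin{itemize}
\item $d(u^0_n,y)\le R$, and $S$ contains $\scl(u^0_j)$ and $\scl(u^0_j)\pm1$ for
all $j$;
\item $u^V\ne u^0$, and for $\nu<V$ we have $u^\nu\ne u^{\nu+1}$ and
$\kappa(u^\nu,u^{\nu+1})\ge\kappa_\nu$;
\item $\mu_\nu\le(\epsilon_\nu\kappa_\nu)^2$ for $\nu<V$, where
$\sum\epsilon_\nu\le\epsilon_*$.
\end{itemize}
Then:
\begin{enumerate}
\item[(a)] $\kappa(u^\nu_n,u^{\nu+1}_n)\ge e^{-C\epsilon_\nu^2}\,\kappa(u^\nu,u^{\nu+1})$
for $\nu<V$;
\item[(b)] $d(u^\nu_n,u^{\nu+1}_n)\le C\epsilon_\nu R$ for $\nu<V$, and all the points
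$u^\nu_n$ are within $2R$ of $y$;
\item[(c)] $\kappa(u^0_n,u^V_n)\ge\frac12\kappa(u^0,u^V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Delta_j:=\Delta(u^0_j)$. We prove by induction on $\nu$ that
\begin{equation}\label{eq:ell2}
\Big(\sum_{j=1}^n\frac{d(u^\nu_j,u^0_j)^2}{\Delta_j^2}\Big)^{1/2}
\le C\sum_{\nu'<\nu}\epsilon_{\nu'},
\qquad
d(u^\nu_n,u^0_n)\le CR\sum_{\nu'<\nu}\epsilon_{\nu'} .
\end{equation}
Assume this for $\nu$. If $\epsilon_*$ is small, then
$\Delta_j/2\le\Delta(u^\nu_j)\le2\Delta_j$ and $d(u^\nu_n,y)\le2R$. In particular no
term is omitted from the sum in the load $\mu_\nu$.

Lemma~\ref{lem:link} now applies. It gives (a) and
$d(u^\nu_j,u^{\nu+1}_j)\le Cs(u^\nu_j)/\kappa_\nu$. So the sequence
$d(u^\nu_j,u^{\nu+1}_j)/\Delta_j$ has $\ell^2$-norm at most $C\epsilon_\nu$. The last
term of the load gives $s(u^\nu_n)\le2\epsilon_\nu\kappa_\nu R$, and hence
$d(u^\nu_n,u^{\nu+1}_n)\le C\epsilon_\nu R$. The triangle inequality yields
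(\ref{eq:ell2}) for $\nu+1$. This also proves (b).

For (c), apply (\ref{eq:step}) to the pairs $(u^0_j,u^V_j)$ and sum over $j$. By
(\ref{eq:ell2}), the total change of $\log\kappa$ is at most
$C\epsilon_*^2\le\log2$.
\end{proof}

\section{Specification of orbits}

We need three kinds of pieces of orbits. The first kind displaces a given
backward orbit inside the basin. The second makes the displacement compatible
with a disc centered on $J$. The third stays in a hyperbolic set.

\subsection{Displacement inside the basin}

The map $F^p:U\to U$ is proper of degree $d_U\ge2$. Let $Z_k$ be the set of the
$d_U^k$ preimages of $z_0$ in $U$ under $F^{pk}$. For $y\in\T$ of order $n$, write
$y_j:=F^{n-j}y$, so that $y_0=z_0$ and $y_n=y$.

\begin{lem}\label{lem:anchor}
There are $C_1,C_2\geq 2$, depending only on $F$ and $z_0$, with the following
property. For every $y\in\T$, $k\ge1$ and $z\in Z_k$, there is a backward orbit
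$u_0=z,u_1,\dots,u_{n(y)}$ such that, for all $j$,
\[
C_1^{-k}\le\frac{s(u_j)}{s(y_j)}\le C_1^k,\qquad
d(u_j,y_j)\le C_1^ks(y_j),\qquad
|\scl(u_j)-\scl(y_j)|\le C_2k-1 .
\]
\end{lem}

\begin{proof}
The non-admissible points of $U$ form a countable relatively closed set. So we
can join $z_0$ to each point of $Z_1$ by a path of admissible points of $U$. By
the Koebe theorem, if a lift of one of these paths by an iterate of $F$ starts at
$x\in\T$, then it ends at a point $x'\in\T$ with
\[
C^{-1}s(x)\le s(x')\le Cs(x),\qquad d(x,x')\le Cs(x).
\]
A point $z\in Z_k$ is joined to a point of $Z_{k-1}$ by such a lift, namely the
lift by $F^{p(k-1)}$ of the path ending at $F^{p(k-1)}z$. Hence $z_0$ is joined to
$z$ by $k$ consecutive lifts. Lift the whole path by $F^j$ starting at $y_j$, and
let $u_j$ be the endpoint. These points form a backward orbit and satisfy the
first two estimates.

Since $c_0s\le\Delta$ on $\T$, it follows that
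$\Delta(u_j)\le(1+C_1^k/c_0)\Delta(y_j)$ and
$\Delta(y_j)\le(1+C_1^{2k}/c_0)\Delta(u_j)$. This gives the last estimate.
\end{proof}

The next lemma is the classical count of univalent branches \cite{L}.

\begin{lem}\label{lem:branches}
There is $k_0$, depending only on $F$ and $U$, with the following property. Let
$\mathcal O\ni z_0$ be a simply connected domain containing no critical value
of $F^{pk_0}$. For every $k\ge k_0$ there are at least $d_U^k/2$ branches $\chi$
of $F^{-pk}$ defined on $\mathcal O$ with $\chi(z_0)\in Z_k$.
\end{lem}

\begin{proof}
Let $m_k$ be the number of such branches, and let $v$ be the number of critical
values of $F^p$. The images of distinct branches of the same iterate are
disjoint, so at most $v$ of them contain a critical value of $F^p$. Each of the
others can be continued in $d_U$ ways. Thus $m_{k+1}\ge d_U(m_k-v)$, while
$m_{k_0}=d_U^{k_0}$. Choose $k_0$ with $v\sum_{k\ge k_0}d_U^{-k}\le1/2$.
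\end{proof}

\subsection{Hyperbolic pieces}

The following lemma is standard; compare \cite[Appendix]{DR} for entire
functions.

\begin{lem}\label{lem:ifs}
Let $0<\eta\le\delta/2$ and let $E$ be a finite set. There exist a small disc $D$
centered on $J$ with $\overline{2D}\cap E=\emptyset$, a number $\lambda>1$, and
distinct branches $g_1,\dots,g_N$ of one and the same inverse iterate of $F$,
defined on $2D$, such that
\[
g_i(2D)\subset D,\qquad |g_i'|\ge\lambda^{-1}\text{ on }D,\qquad
N\ge\max(16,\lambda^{\delta-\eta}).
\]
\end{lem}

\begin{proof}
Take a hyperbolic set $X$ with $\HD(X)>\delta-\eta/2$. There is a small $r>0$ such
that, for all $x\in X$ and $n\ge0$, the branch of $F^{-n}$ taking $F^nx$ to $x$ is
defined on $B(F^nx,4r)$ with uniformly bounded distortion. Cover $X$ by finitely
many discs $B_l$ of radius $r$ centered on $X$. In each of them choose a disc $D_l$
centered on $J$ with $\overline{2D_l}\subset B_l\setminus E$. Choose $n_1$ so that
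$F^{n_1}(\frac12D_l)\supset J$ for all $l$.

Some point $x_*\in X$ is not a critical value of $F^{n_1}$ and has the property
that each of its neighborhoods meets $X$ in a set of dimension greater than
$\delta-\eta/2$. On a small disc $B'$ about $x_*$ there are branches $h_l$ of
$F^{-n_1}$ with values in $D_l$.

Fix a large constant $C'$. For arbitrarily large $T$, the set $X\cap\frac12B'$
contains at least $T^{\delta-\eta/2}$ points at mutual distances at least $C'/T$.
For each such point $x$, take the first $n$ with $|(F^n)'(x)|\ge T$. This $n$ is
$O(\log T)$. So at least $cT^{\delta-\eta/2}/\log T$ of the points have the same $n$
and have $F^nx$ in the same $B_l$. The corresponding inverse branches on $B_l$ are
distinct, take values in $B'$, and have derivatives comparable to $1/T$. Compose
them with $h_l$, and put $D=D_l$ and $\lambda=CT$ with $T$ large.
\end{proof}

For a word $a=(a_1,\dots,a_L)$ we write $g_a:=g_{a_1}\circ\dots\circ g_{a_L}$. The maps
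$g_a$ are univalent on $2D$ and uniformly Lipschitz on $D$. Distinct words of the
same length give disjoint images.

\section{Poincar\'e series}\label{sec:poincare}

\begin{prop}\label{prop:count}
Let $\delta<t\le\delta+1$. There are a disc $D$ centered on $J$ and $\epsilon>0$
such that, for all sufficiently small $s>0$,
\begin{equation}\label{eq:count}
\#\{y\in\T\cap\tfrac12D:\ s\le s(y)<2s,\ \ell(y)\le s^{-\epsilon}\}\le s^{-t}.
\end{equation}
\end{prop}

The proof occupies Sections~\ref{sec:const}--\ref{sec:growth}.

\subsection{Constants and scales}\label{sec:const}

Put $\tau:=t-\delta$, and choose $\eta\le\delta/2$ with $16\eta/\delta\le\tau/4$. Apply
Lemma~\ref{lem:ifs}, with $E$ consisting of $z_0$ and the critical values of
$F^{pk_0}$. Choose a simply connected domain
$\mathcal O\supset\overline{2D}\cup\{z_0\}$ free of these critical values, and a
point $z_1\in\T\cap D$. Choose $\epsilon>0$ with $2\epsilon\log_2C_1<\tau/16$. From now
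on the constants $c,C$ may depend on these choices, but not on $s$.

Suppose that (\ref{eq:count}) fails for some very small $s$. Let $k$ be the least
integer with $d_U^k\ge2s^{-2\epsilon}$. Then $k\ge k_0$, $k=O(\log(1/s))$ and
$C_1^k\le s^{-\tau/16}$. Put
\[
\sigma:=C_1^{-k}s\ \ge s^2,\qquad R:=2C_1^ks .
\]
We may assume that $2R$ is less than half the radius of $D$. Let $L$ be the least
integer with $N^L\ge\sigma^{-4}$. For small $s$ we have $L\ge2$.

Let $\mathcal X$ be the family of branches given by Lemma~\ref{lem:branches}, so that
$\#\mathcal X\ge s^{-2\epsilon}$. The balls of radius $c_0s$ about the points counted in
(\ref{eq:count}) are disjoint. So among these points we can choose a set $Y$ with
mutual distances greater than $4R$ and
\begin{equation}\label{eq:Y}
\#Y\ge c\,C_1^{-2k}s^{-t}.
\end{equation}

For $y\in Y$ let $S(y)$ be the set of integers within $C_2k$ of some $\scl(y_j)$.
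Loads attached to $y$ are defined by (\ref{eq:load}) with $S=S(y)$ and the $R$
above. Note that
\begin{equation}\label{eq:S}
\#S(y)+\log(1/R)\le Cs^{-\epsilon}\log(1/s).
\end{equation}
For each $y\in Y$ and $\chi\in\mathcal X$, fix a backward orbit of $\chi(z_0)$ as in
Lemma~\ref{lem:anchor}, and call it the \emph{anchor}. Its endpoint lies within $R$
of $y$ and has size between $\sigma$ and $R$. Thus the anchor satisfies the first
hypothesis of Lemma~\ref{lem:chain}.

\subsection{Coding}

A \emph{block} is a triple $b=(y,\chi,a)\in Y\times\mathcal X\times\{1,\dots,N\}^L$.
Let $\omega=(b_1,\dots,b_h)$ be a word in blocks, with $b_1=(y,\chi,a)$ and tail
$\omega'=(b_2,\dots,b_h)$. By induction on $h$ we define \emph{nodes}
$w_\nu(\omega)$ and \emph{ends} $x_\nu(\omega)$ for $0\le\nu<h(L+2)$. The nodes are
\[
w_0:=z_0,\qquad
w_e:=g_{a_1}\circ\dots\circ g_{a_{e-1}}(z_1)\quad(1\le e\le L+1),\qquad
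w_{\nu+L+2}:=g_a(x_\nu(\omega')).
\]
In particular $w_1=z_1$. The node $w_{\nu+L+2}$ is defined only if
$x_0(\omega'),\dots,x_\nu(\omega')$ are all defined and lie in $D$.

Put $u^\nu:=\chi(w_\nu)$. Take the anchor as the backward orbit of $u^0$, of length
$n=n(y)$, and form the successive shadows as in Lemma~\ref{lem:chain}. Let
$\mu_\nu(\omega)$ be the load of the orbit of $u^\nu$, and let
$x_\nu(\omega):=u^\nu_n$ be its endpoint.

Write $\nu=q(L+2)+e$ with $0\le e\le L+1$. Whether $w_\nu$ is defined, and the
values of $w_\nu$, $x_\nu$ and $\mu_\nu$, depend only on $b_1,\dots,b_q$, on the
first two entries of $b_{q+1}$, and on the first $\max(e-1,0)$ letters of its third
entry. The number of letters involved is
\begin{equation}\label{eq:r}
r(\nu):=qL+\max(e-1,0)\ \ge\ \max(2q,\ \nu/2-1).
\end{equation}
We call $\nu$ \emph{long} if $e=L+1$, and \emph{short} otherwise.

Consider the first links, those with $\nu\le L+1$. The pair
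$(u^\nu,u^{\nu+1})$ is the image of one of the pairs
\[
(z_0,z_1),\qquad(z_1,g_iz_1),\qquad(z_1,x_0(\omega'))
\]
under a branch that is univalent on $\mathcal O$ in the first case and on $2D$ in
the others. The last pair occurs only for $\nu=L+1$, and its invariant is at least
$s(z_1)\sigma$. By Lemma~\ref{lem:second} there is $\kappa_*>0$, independent of $s$,
such that
\begin{equation}\label{eq:birth}
\kappa(u^\nu,u^{\nu+1})\ge2\kappa_\nu\quad\text{for }\nu\le L+1,
\end{equation}
where for all $\nu$ we set
\[
\kappa_\nu:=\kappa_*\ \text{ if $\nu$ is short},\qquad
\kappa_\nu:=\kappa_*\sigma\ \text{ if $\nu$ is long}.
\]
Finally put $\epsilon_\nu:=\epsilon_0(\nu+1)^{-2}$. The constant $\epsilon_0$ is small,
independent of $s$, and fixed in the next proof.

\begin{defi}
The empty word is \emph{good}. A word $\omega$ of length $h\ge1$ is good if its
tail is good, all its nodes are defined, and
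$\mu_\nu(\omega)\le(\epsilon_\nu\kappa_\nu)^2$ for all $\nu<h(L+2)$.
\end{defi}

Let $x(\omega):=x_{h(L+2)-1}(\omega)$ be the last end, and put $x(\emptyset):=z_1$.

\begin{lem}\label{lem:good}
If $\omega$ is good, then all its ends lie within $2R$ of $y$, hence in $D$, and
\begin{equation}\label{eq:size}
s(x(\omega))\ge c\,\sigma\lambda^{-L}\,s(x(\omega')).
\end{equation}
The map $\omega\mapsto x(\omega)$ is injective on good words of a given length.
\end{lem}

\begin{proof}
We show by induction on $h$ that consecutive points $u^\nu$ are distinct and
\begin{equation}\label{eq:links}
\kappa(u^\nu,u^{\nu+1})\ge2\kappa_\nu\exp\Big(-C\sum_{\nu'}\epsilon_{\nu'}^2\Big),
\end{equation}
where the sum is over $\nu'<\nu$ with $\nu'\equiv\nu$ modulo $L+2$. For small
$\epsilon_0$ the right side is at least $\kappa_\nu$, and
$\sum\epsilon_\nu\le\epsilon_*$. So (\ref{eq:links}) allows us to apply
Lemma~\ref{lem:chain} to $\omega$.

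For $\nu\le L+1$, the estimate is (\ref{eq:birth}). Otherwise put $\nu'=\nu-L-2$, so
that $\kappa_{\nu'}=\kappa_\nu$. The pair $(u^\nu,u^{\nu+1})$ is the image under
$\chi\circ g_a$ of $(x_{\nu'}(\omega'),x_{\nu'+1}(\omega'))$. Apply
Lemma~\ref{lem:chain} to $\omega'$. By (a), the shadowing has reduced the invariant of
this pair by a factor of at most $e^{C\epsilon_{\nu'}^2}$. By (b), the two points lie in
$D$ at distance at most $C\epsilon_{\nu'}$. By Lemma~\ref{lem:second}, the map
$\chi\circ g_a$ costs another factor of at most $e^{C\epsilon_{\nu'}^2}$. This proves
(\ref{eq:links}), and Lemma~\ref{lem:chain}(b) locates the ends of $\omega$.

The last node is $w=g_a(x(\omega'))\in D$, and $s(w)\ge\lambda^{-L}s(x(\omega'))$. By
Lemma~\ref{lem:chain}(c) and Lemma~\ref{lem:second},
\[
\kappa(x_0(\omega),x(\omega))\ge\tfrac12\kappa(\chi z_0,\chi w)
\ge c\,\kappa(z_0,w)\ge c\,s(w).
\]
Since $s(x_0(\omega))\ge\sigma$, the second inequality of (\ref{eq:kappa}) gives
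(\ref{eq:size}).

As $Y$ is $4R$-separated, the point $x(\omega)$ determines $y$, and hence $n(y)$.
It then determines $F^{n(y)}x(\omega)=\chi(w)$, and so $w$ and $\chi$. Finally $w$
determines $a$ and $x(\omega')$. Injectivity follows by induction.
\end{proof}

\subsection{Many words are good}

Choose the blocks independently and uniformly at random. Let $\mathcal E_\nu$ be the
event that $w_\nu$ is defined and $\mu_\nu>(\epsilon_\nu\kappa_\nu)^2$. If
$\nu=q(L+2)+e$, this event depends only on $b_1,\dots,b_{q+1}$.

\begin{lem}\label{lem:prob}
For small $s$ we have $\sum_{\nu\geq0}2^{q(\nu)}\,\mathbb P(\mathcal E_\nu)\le1/2$.
\end{lem}

\begin{proof}
Fix the $Y$-entries of $b_1,\dots,b_{q+1}$ and the $\mathcal X$-entries of
$b_2,\dots,b_{q+1}$. What remains to be chosen is the branch $\chi$ of the first
block and $r=r(\nu)$ letters. These are $\#\mathcal X\cdot N^r$ equally likely
choices. Consider those for which $w_\nu$ is defined.

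The resulting points $u^\nu$ all have the same order, because all letters take the
same time and so do all branches in $\mathcal X$. They are also pairwise distinct.
Indeed, all the times are now fixed, so the forward orbit of $u^\nu$ determines
$\chi$ and then the letters one after another.

Consequently the points $u^\nu_j$, taken over all these choices and all
$1\le j\le n$, are distinct elements of $\T$. The order of such a point determines
$j$, and its image under $F^j$ determines the choice. None of them is $y$ when
$j=n$, because their order exceeds $n$. By (\ref{eq:pack}) and (\ref{eq:S}), the sum
of the loads $\mu_\nu$ over all choices is at most $Cs^{-\epsilon}\log(1/s)$.
Chebyshev's inequality gives
\[
\mathbb P(\mathcal E_\nu)\le
\frac{Cs^{-\epsilon}\log(1/s)}{s^{-2\epsilon}N^{r}\,\epsilon_\nu^2\kappa_\nu^2}.
\]
If $\nu$ is long, then $r\ge L$, and so $\sigma^{-2}\le N^{r/2}$. In both cases,
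therefore,
\[
\mathbb P(\mathcal E_\nu)\le Cs^{\epsilon}\log(1/s)\,(\nu+1)^4N^{-r/2}.
\]
By (\ref{eq:r}) and $N\ge16$ we have $2^q\le N^{r/8}$ and $r\ge\nu/2-1$. So the sum in
the statement is at most $Cs^\epsilon\log(1/s)$.
\end{proof}

We conclude with a counting argument in the style of \cite{Ro}.

\begin{lem}\label{lem:many}
A random word of length $h$ is good with probability $p_h\ge2^{-h}$.
\end{lem}

\begin{proof}
We have $p_0=1$, and we show by induction that $p_h\ge p_{h-1}/2$. Suppose that the
tail of $\omega$ is good. By Lemma~\ref{lem:good}, all nodes of $\omega$ are defined.
If $\omega$ is not good, then some $\mathcal E_\nu$ with $\nu<h(L+2)$ occurs. The word
$(b_{q+2},\dots,b_h)$ is good as well, and this event is independent of
$\mathcal E_\nu$. By the inductive hypothesis $p_{h-q-1}\le2^qp_{h-1}$. Hence
\[
p_h\ge p_{h-1}-\sum_{\nu<h(L+2)}\mathbb P(\mathcal E_\nu)\,p_{h-q(\nu)-1}
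\ge\frac{p_{h-1}}2 .\qedhere
\]
\end{proof}

\subsection{Growth of the series}\label{sec:growth}

By Lemmas~\ref{lem:good} and~\ref{lem:many}, the points $x(\omega)$ given by good
words of length $h$ are distinct, and
\[
\sum_\omega s(x(\omega))^\delta\ge s(z_1)^\delta\,\Theta^h,
\qquad
\Theta:=c\,\#Y\,\sigma^\delta\,(N\lambda^{-\delta})^L .
\]
From $N\ge\lambda^{\delta-\eta}$ and $\eta\le\delta/2$ we get
$N\lambda^{-\delta}\ge\lambda^{-\eta}\ge N^{-2\eta/\delta}$. Since
$N^L\le N\sigma^{-4}$ and $\sigma\ge s^2$,
\[
(N\lambda^{-\delta})^L\ge c\,s^{16\eta/\delta}\ge c\,s^{\tau/4}.
\]
Together with (\ref{eq:Y}), $\delta\le2$ and $C_1^k\le s^{-\tau/16}$, this gives
\[
\Theta\ge c\,C_1^{-k(2+\delta)}\,s^{-\tau}\,s^{\tau/4}\ge c\,s^{-\tau/2}.
\]
So $\Theta\ge2$ if $s$ is small enough.

Fix such an $s$. There are finitely many blocks, so the orders of the points
$x(\omega)$ are at most $Hh$ for some $H$ independent of $h$. Thus
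\[
\sum_{n\le Hh}\ \sum_{y\in F^{-n}(z_0)}|(F^n)'(y)|^{-\delta}\ge s(z_1)^\delta\,2^h
\qquad\text{for all }h\ge1 .
\]
This contradicts (\ref{eq:pressure}) and proves Proposition~\ref{prop:count}.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:main}}

Take $z_0=z$. Let $t>\delta$, and apply Proposition~\ref{prop:count} with an exponent
in $(\delta,\min(t,\delta+1))$. Only finitely many points of $\T$ have size above a
given positive number. Summing over dyadic $s$, we see that $\sum s(y)^t$ converges
over those $y\in\T\cap\frac12D$ with $\ell(y)\le s(y)^{-\epsilon}$. For the other
points put $A:=2/\epsilon$. Then $\ell(y)^{-A}\le s(y)^2$, which is summable by
Lemma~\ref{lem:pack}. Therefore
\[
\sum_{y\in\T\cap\frac12D}s(y)^t\,\ell(y)^{-A}<\infty .
\]

Choose $n_1$ so that $F^{n_1}(\frac12D)$ is a neighborhood of $J$. All but finitely
many $y\in\T$ have a preimage $y'\in\frac12D$ under $F^{n_1}$. The map $y\mapsto y'$ is
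injective, $s(y')\ge c\,s(y)$, and $\ell(y')\le\ell(y)+n_1$. So the series converges
over all of $\T$.

Now let $t<\delta$. Apply Lemma~\ref{lem:ifs} with $\eta<\delta-t$, and take
$z_1\in\T\cap D$. The orbits of the points $g_a(z_1)$ stay at a distance from $\Crit$
bounded below independently of the word $a$. Hence $\ell$ is bounded on these points.
The words of length $L$ contribute at least $c\,(N\lambda^{-t})^L$ to the series, and
this tends to infinity with $L$.
\hfill$\Box$

\section{Stability and dimensions}

\subsection{The stability condition}

\begin{prop}\label{prop:stable}
For every rational map and every $c\in\Crit\cap J$, we have $r_c(\rho)\to0$ as
$\rho\to0$.

Suppose that there is $r_0>0$ such that, for every $\beta>0$, the components of
$F^{-n}(B(x,r_0))$, $x\in J$, have diameters $O(n^{-\beta})$ uniformly in $x$. Then
$F$ is logarithmically stable.
\end{prop}

\begin{proof}
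If $r_c(\rho)\not\to0$, then by compactness a sequence of iterates $F^{n_i}$ converges
to $c$ uniformly on some ball, and necessarily $n_i\to\infty$. This ball cannot meet
$J$, since its images would eventually cover $J$. By Sullivan's theorem \cite{S} and
the classification of periodic Fatou components, a constant limit function on the
Fatou set is an attracting or parabolic periodic point. A critical point in $J$ is
neither.

For the second statement, $F$ is Lipschitz, so there is an integer $m$ comparable to
$|\log\rho|$ with $F^m(B(c,\rho))\subset B(F^mc,r_0)$. A ball mapped by $F^n$ into
$B(c,\rho)$ lies in a component of $F^{-(n+m)}(B(F^mc,r_0))$. Its radius is therefore
$O(|\log\rho|^{-\beta})$.
\end{proof}

The second hypothesis holds for rational maps without parabolic cycles that satisfy
the summability condition with exponent $1$, by \cite[Theorem A and \S2]{RS}.

\subsection{Proof of Theorem~\ref{theo:exponent}}

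First let $\mathcal F=U$ be periodic, with the notation of Section~\ref{sec:tree}. For
$y\in\T$ let $\rho$ be the distance from $\Crit$ to the orbit $y,Fy,\dots,z_0$. The
critical points in the Fatou set are at positive distance from $\T$. So if $\rho$ is
small, then $\rho=d(F^jy,c)$ for some $j$ and some $c\in\Crit\cap J$.

By Lemma~\ref{lem:pack} we have $s(F^jy)\le\rho/c_0$, and $F^j$ maps $B(y,c_0s(y))$ into
$B(c,C\rho)$. Thus $c_0s(y)\le r_c(C\rho)$. Since $\ell(y)\le2+\log_2(1/\rho)$,
logarithmic stability gives, for every $B>0$,
\[
s(y)\le C_B\,\ell(y)^{-B}\qquad\text{for all }y\in\T .
\]
Given $t>\delta$ and $\theta>0$, take $A$ from Theorem~\ref{theo:main} and put
$B=A/\theta$. Then
\[
\sum_{y\in\T}s(y)^{t+\theta}\le C_B^\theta\sum_{y\in\T}s(y)^t\,\ell(y)^{-A}<\infty .
\]
Hence $\dpoin(U)\le\delta$.

For a general component $\mathcal F$, choose $z\in\mathcal F$ and $m$ such that $F^mz$ is
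an admissible point of a periodic component. Then $z$ is admissible, and its
Poincar\'e series is a constant multiple of a part of the series at $F^mz$. So
$\dpoin(\mathcal F)\le\delta$. The opposite inequality follows from the last paragraph
of the proof of Theorem~\ref{theo:main}, applied to a preimage of $z$ in $D$.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:dims}}

If $J$ has positive area, then $\HD(J)=\MD(J)=2$. Assume that it has zero area. We use
two known facts.
\begin{itemize}
\item For a compact set of zero area, the Whitney exponent equals the upper Minkowski
dimension \cite[Lemma 2.1]{B}.
\item For a rational map without Siegel discs, Herman rings or parabolic points,
$\dwhit(J)=\max_{\mathcal F}\dpoin(\mathcal F)$ \cite[\S8]{GS}.
\end{itemize}
With Fact~\ref{fact:pressure} and Theorem~\ref{theo:exponent}, they give
\[
\delta=\HH(J)\le\HD(J)\le\underline{\MD}(J)\le\overline{\MD}(J)
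=\dwhit(J)=\max_{\mathcal F}\dpoin(\mathcal F)=\delta .
\]
All these quantities are therefore equal.
\hfill$\Box$

\end{document}
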